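\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Cyclicity of circle maps via dominant harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{mytheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newenvironment{proofof}[1]
{\par\medskip\noindent\underline{Proof of #1}\par\nobreak\noindent\ignorespaces}
{\hfill$\Box$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ic}{\mathcal{IC}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of Kozlovski's six theorems on the number of periodic
attractors of the circle maps $x\mapsto x+2\pi r+af(x)$, where $a$ is small and
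$f$ is typical in one of several senses. Periodic points are counted by
comparison with a single cosine. We also settle the question on
$\sigma$-porosity that he left open.
\end{abstract}

\section{Introduction}

Is the number of limit cycles bounded in a generic finite-parameter family of
vector fields on the sphere? This is the Hilbert--Arnold problem (see
\cite{Il}), and it has a natural counterpart for periodic attractors of maps.
We are concerned with the families
\[
F_{r,a}:x\mapsto x+2\pi r+af(x)\pmod{2\pi},
\]
where $f$ is a real function on the circle $S=\R/2\pi\Z$ and $a$ is small.

When $f$ is a trigonometric polynomial, the number of attractors is bounded
\cite{Ya}. Kozlovski \cite{Ko} found that for a typical $f$ the answer depends
on the meaning of ``typical''. In $C^k$ the number is unbounded for most $f$ in
the sense of category, of Haar null sets and of porosity. For analytic $f$ it
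is generically unbounded, yet bounded outside a Haar null set. More recently
Shilin \cite{Sh} used the Herman--Yoccoz theorem to prove unboundedness in
generic families of circle diffeomorphisms with nonconstant rotation number.
His families are not constrained to have the form above.

In this note we reprove all six theorems of \cite{Ko} on circle maps. The
original proofs, the only ones known to us, count periodic points with two
tools. Lower bounds come from a quantitative Sturm--Hurwitz theorem, derived by
induction from an inequality for the Fourier coefficients of positive
functions. Upper bounds come from two applications of the argument principle.
We need neither tool.

The strength of the Sturm--Hurwitz theorem is that it assumes nothing about
high harmonics, but in this problem they are automatically small. To first
order in $a$, orbits of period $q$ depend only on the harmonics of $f$ whose
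frequencies are multiples of $q$. For $f\in C^k$ the nonconstant ones have
total amplitude $o(q^{-k})$, whereas a $C^k$-small perturbation can add
$\cos Nqx$ with amplitude of order $q^{-k}$. The required sign changes can
then be read off at the extrema of this cosine. A single inequality,
Lemma~\ref{lm:main}, expresses this and gives both the porosity theorem and the
Haar theorem in $C^k$, the latter with one test measure for all $N$. The upper
bounds follow from Rolle's theorem, and in the analytic case Lebesgue measure
on a segment replaces an infinite product measure.

Several ideas are kept from \cite{Ko}: the use of classical first order
averaging, the perturbation in Section~\ref{sec:baire}, the idea of playing a
sparse random series against Bessel's inequality, the decay rate
$e^{-3\delta n/2}$ in Section~\ref{sec:analytic}, and the general design of the
two cubes there. Testing prevalence on a segment is the probe method of
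\cite{HSY}. Building a test measure from a series of small independent random
vectors is a standard device; compare \cite{Ma}. The variants for flows on the
torus, which are sketched in \cite{Ko}, are not treated here.

\section{Statements of the theorems}

Below $X$ is one of the following Banach spaces of real functions on $S$. The
first is $C^k(S)$, $2\le k<\infty$, with
$\|f\|=\max_{0\le j\le k}\max|f^{(j)}|$. The second is $C^\omega_\delta(S)$,
$\delta>0$, the space of functions with a bounded holomorphic extension to the
strip $|\operatorname{Im}z|<\delta$, normed by the supremum over the strip. One
may also require continuity up to the boundary, which makes the space
separable. Our proofs work with either convention, except that
Theorem~\ref{th:cube} is meaningful only for the separable space.

Given $f\in X$, let $B(F,\rho)$ be the limit, as $a_1\downarrow0$, of the
supremum of the number of attracting (that is, asymptotically stable) periodic
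orbits of $F_{r,a}$, taken over all $r$ and $|a|<a_1$ for which the rotation
number is $\rho$. It is zero for irrational $\rho$. Fractions $p/q$ are always
in lowest terms.

\begin{definition}
The \emph{infinitesimal cyclicity} of $f$ is $\sup_\rho B(F,\rho)$. We write
$\ic_N(X)$, $\ic_\fin(X)$ and $\ic_\infty(X)$ for the sets of $f\in X$ for
which it is at most $N$, finite and infinite, respectively. We write
$\ic^e_1(X)$ for the set of $f$ such that $B(F,p/q)\le1$ for all fractions with
sufficiently large denominator.
\end{definition}

Theorems 1--6 are due to Kozlovski and carry the same numbers as in \cite{Ko}.

\subsection{Residual sets}

\begin{mytheorem}\label{th:baire}
For $X=C^k(S)$ and for $X=C^\omega_\delta(S)$, the set $\ic_\infty(X)$ contains
a dense $G_\delta$ subset of $X$.
\end{mytheorem}

\subsection{Generic families}

Let $I^b=[0,1]^b$.

\begin{mytheorem}\label{th:families}
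Let $X$ be $C^k(S)$ or $C^\omega_\delta(S)$, and let $b\ge1$, $l\ge0$. The
families $(f_t)$ such that $f_t\in\ic_\infty(X)$ for every $t\in I^b$ form a
residual subset of $C^l(I^b,X)$.
\end{mytheorem}

\subsection{Haar null and cube null sets}

\begin{definition}[\cite{Ch,HSY}]
A Borel set $P\subset X$ is \emph{Haar prevalent} if there is a Borel
probability measure $\mu$ on $X$ such that, for every $f\in X$, we have
$f+g\in P$ for $\mu$-almost every $g$.
\end{definition}

\begin{mytheorem}\label{th:haar}
In $C^k(S)$, infinite infinitesimal cyclicity is Haar prevalent.
\end{mytheorem}

\begin{mytheorem}\label{th:haaran}
For $X=C^\omega_\delta(S)$, both $\ic^e_1(X)$ and $\ic_\fin(X)$ are Haar
prevalent.
\end{mytheorem}

A \emph{cube} is a set $\{x_0+\sum_{n\ge1}t_nx_n:0\le t_n\le1\}\subset X$,
where $x_1,x_2,\dots$ are linearly independent, span a dense subspace, and
satisfy $\sum\|x_n\|<\infty$. Taking the $t_n$ independent and uniformly
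distributed gives a \emph{cube measure}. A set is \emph{cube prevalent} if it
has full measure for every cube measure. In particular such a set meets every
cube.

\begin{mytheorem}\label{th:cube}
None of the sets $\ic_\infty(C^k(S))$, $\ic^e_1(C^\omega_\delta(S))$ and
$\ic_\fin(C^\omega_\delta(S))$ is cube prevalent.
\end{mytheorem}

\subsection{Porous sets}

\begin{definition}
A set $P\subset X$ is \emph{porous at} $f$ if
\[
\limsup_{g\to f}\frac{\dist(g,P)}{\|g-f\|}>0 .
\]
It is \emph{porous} if this holds at each of its points, and
\emph{$\sigma$-porous} if it is a countable union of porous sets.
\end{definition}

\begin{mytheorem}\label{th:porous}
In $C^k(S)$, the functions of finite infinitesimal cyclicity form a
$\sigma$-porous set.
\end{mytheorem}

The analytic case was left open in \cite{Ko}. We add the answer, on which none
of the other proofs depends.

\begin{mytheorem}\label{th:new}
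For $X=C^\omega_\delta(S)$, neither $\ic_\fin(X)$ nor $\ic_\infty(X)$ is
$\sigma$-porous.
\end{mytheorem}

\subsection{Summary}

The table shows which behaviour is typical in each sense.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Sense & $C^k(S)$ & $C^\omega_\delta(S)$\\
\hline
On a residual set & $\ic_\infty$ & $\ic_\infty$\\
Throughout a generic family & $\ic_\infty$ & $\ic_\infty$\\
On a Haar prevalent set & $\ic_\infty$ & $\ic^e_1\cap\ic_\fin$\\
On a cube prevalent set & neither & neither\\
Outside a $\sigma$-porous set & $\ic_\infty$ & neither\\
\hline
\end{tabular}
\end{center}

\section{Perturbations of a rational rotation}
\label{sec:rotation}

Let $f\in C^2(S)$. Write its Fourier series as $f=\sum_{n\ge0}H_nf$, where
$H_nf(x)=\alpha_n\cos nx+\beta_n\sin nx$. For $n\ge1$ let
$|H_nf|=(\alpha_n^2+\beta_n^2)^{1/2}$ be the amplitude of this harmonic, and
define the seminorms
\[
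s_q(f)=\sum_{m\ge1}|H_{mq}f|,\qquad q\ge1 .
\]

Fix $p/q$. For $a=0$ there are no attractors. For $a\neq0$ substitute
$2\pi r=2\pi p/q+ac$, so that $F_{r,a}$ lifts to
$F(x)=x+2\pi p/q+a(c+f(x))$. Then
\[
F^q(x)=x+2\pi p+aq\,D(a,c,x),\qquad
D(a,c,x)=c+\frac1q\sum_{j=0}^{q-1}f(F^j(x)).
\]
The function $D$ is $C^2$ in all three variables, including at $a=0$, where
\begin{equation}\label{eq:average}
D(0,c,x)=c+H_0f+\sum_{m\ge1}H_{mq}f(x).
\end{equation}
For small $a\ne0$ the map $F$ is an increasing diffeomorphism. Its rotation
number is $p/q$ exactly when $D(a,c,\cdot)$ has a zero, which forces
$|c|\le\max|f|$. In that case the zeros are precisely the periodic points, and
each periodic orbit consists of $q$ of them.

\begin{proposition}\label{pr:lower}
Let $N,q\ge1$ be integers. If $s_q(f-A\cos Nqx)<A$ for some $A>0$, then
$B(F,1/q)\ge N$.
\end{proposition}

\begin{proof}
By (\ref{eq:average}), when $a=0$ and $c=-H_0f$ the function $D$ has sign
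$(-1)^j$ at $x_j=\pi j/(Nq)$, and $\partial_cD=1$. These signs, and the
inequality $\partial_cD>0$, persist for small $a$ and for $c$ in an open
interval $J$ around $-H_0f$.

Fix any small $a>0$. The set $\{(c,x)\in J\times S:D=0\}$ is a $C^2$ curve, and
the critical points of its projection to $J$ are the points where
$\partial_xD=0$. By Sard's theorem we can choose $c\in J$ for which all zeros
of $D(a,c,\cdot)$ are simple. Each of the $Nq$ arcs $(x_{2j},x_{2j+1})$ then
contains a zero with $\partial_xD<0$, that is, with $0<(F^q)'<1$. This gives at
least $N$ attracting orbits.
\end{proof}

\begin{remark}
The second paragraph of the proof also shows that $B(F,p/q)\ge N$ whenever
there are arbitrarily small $a\neq0$ for which some $D(a,c,\cdot)$ strictly
alternates in sign at $2Nq$ points of $S$. The converse is clear. This is a
$G_\delta$ condition on $f$, so all the sets in our theorems are Borel.
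\end{remark}

\begin{proposition}\label{pr:upper}
If $\sum_{m\ge2}m^2|H_{mq}f|<\frac12|H_qf|$, then $B(F,p/q)\le1$.
\end{proposition}

\begin{proof}
After translating $x$ we have $H_qf=A\cos qx$ with $A>0$. Write
$D=A\cos qx+E$. By (\ref{eq:average}), the inequalities
\[
|\partial_xE|<Aq/2,\qquad|\partial_x^2E|<Aq^2/2
\]
hold at $a=0$. By compactness they hold for all small $a$, all $x$ and all
$|c|\le\max|f|$. The first confines the critical points of $D(a,c,\cdot)$ to
the $2q$ arcs where $|\sin qx|<1/2$. On these arcs $|\cos qx|>1/2$, so the
second gives $\partial_x^2D\ne0$. Hence there are at most $2q$ critical points.
By Rolle's theorem there are at most $2q$ zeros, that is, at most two periodic
orbits. If there are two, all critical points lie strictly between the zeros.
The zeros are then simple and alternately attracting and repelling, so only one
orbit attracts.
\end{proof}

To apply these criteria in $X$, put $w_n=n^k$ if $X=C^k(S)$ and
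$w_n=e^{\delta n}$ if $X=C^\omega_\delta(S)$. Then
\begin{equation}\label{eq:bessel}
\|H_nf\|\le w_n|H_nf|,\qquad\sum_{n\ge1}\bigl(w_n|H_nf|\bigr)^2\le4\|f\|^2 .
\end{equation}
The first inequality is immediate. The second is Bessel's inequality, applied
to $f^{(k)}$ in the first case and to $x\mapsto f(x-iy)$, with
$y\uparrow\delta$, in the second.

Let $U_N$ be the set of $f\in X$ that satisfy the hypothesis of
Proposition~\ref{pr:lower} for some $q$ and $A$. It is open, because
$s_q(f)\le2\|f\|\sum_nw_n^{-1}$ and so each $s_q$ is continuous. A function
that lies in $U_N$ for infinitely many $N$ belongs to $\ic_\infty(X)$.

\section{Genericity of infinite cyclicity}
\label{sec:baire}

\begin{proofof}{Theorems~\ref{th:baire} and \ref{th:families}}
We allow $b=0$, which gives Theorem~\ref{th:baire}. Since $I^b$ is compact, the
families with all values in $U_N$ form an open set. By Baire's theorem it is
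enough to show that this set is dense for each $N$.

Take a family $(f_t)$ and $\eps>0$. The values of the family and of its
$t$-derivatives up to order $l$ form a compact set $K\subset X$. By
(\ref{eq:bessel}), the functions $u\mapsto w_n|H_nu|$ are $2$-Lipschitz and
tend to zero pointwise. They therefore tend to zero uniformly on $K$:
\[
\eta_q:=\sup\{w_n|H_nu|:u\in K,\ n\ge q\}\to0\qquad(q\to\infty).
\]
Put $A=\eps/w_{Nq}$ and
\[
g_t=f_t-\sum_{m=1}^NH_{mq}f_t+A\cos Nqx .
\]
The $C^l$ distance between the two families is at most $N\eta_q+\eps$, and
\[
s_q(g_t-A\cos Nqx)\le\eta_q\sum_{m>N}\frac1{w_{mq}}\le\frac{C\eta_q}{w_{Nq}},
\]
where $C=N$ for $C^k(S)$ and $C=1/(e^\delta-1)$ for $C^\omega_\delta(S)$. So
for large $q$ the family $(g_t)$ is $2\eps$-close to $(f_t)$ and has all its
values in $U_N$.
\end{proofof}

The proof also covers $k=\infty$ and $l=\infty$, since $g_t-f_t$ is a
trigonometric polynomial and a basic neighbourhood involves only finitely many
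derivatives.

\section{Case of finite smoothness}

In this section $X=C^k(S)$.

\begin{lemma}\label{lm:main}
For every $f\in X$ we have
$\sum_{q\ge1}\bigl(q^ks_q(f)\bigr)^2\le16\|f\|^2$.
\end{lemma}

\begin{proof}
With $b_n=n^k|H_nf|$ we have $q^ks_q(f)=\sum_{m\ge1}m^{-k}b_{mq}$. For each $m$
the sequence $(b_{mq})_{q\ge1}$ has $\ell^2$ norm at most $2\|f\|$, by
(\ref{eq:bessel}). Since $\sum m^{-k}<2$, the triangle inequality in $\ell^2$
gives the claim.
\end{proof}

\begin{proofof}{Theorem~\ref{th:porous}}
Fix $N$ and $f\in X$. Given $\eps>0$, the lemma provides $q$ with
$q^ks_q(f)<\eps/2$. Let $g=f+\eps q^{-k}\cos Nqx$, so that
$\|g-f\|=\eps N^k$. If $\|u\|<\eps/8$, the lemma gives $q^ks_q(u)<\eps/2$.
Then $s_q(f+u)<\eps q^{-k}$, and hence $g+u\in U_N$. Therefore
\[
\dist\bigl(g,\ic_{N-1}(X)\bigr)\ge\frac\eps8=\frac{\|g-f\|}{8N^k},
\]
and $\ic_{N-1}(X)$ is porous for every $N$.
\end{proofof}

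\begin{proofof}{Theorem~\ref{th:haar}}
We use the same perturbation with a random $q$. Let $N$ run over $2,4,8,\dots$,
and fix pairwise disjoint sets $P_N$ of odd primes with $\#P_N=N^{2k+3}$.
Choose $q_N\in P_N$ uniformly and independently, and let $\mu$ be the law of
\[
g=\sum_NN^{-k-1}q_N^{-k}\cos Nq_Nx .
\]
The term with index $N$ has norm $1/N$. So $g\in X$ depends continuously on
$(q_N)\in\prod P_N$, and $\mu$ is a Borel measure with compact support.

Fix $f\in X$. The only frequency of $g$ divisible by $q_N$ is $Nq_N$. Hence
$f+g\in U_N$ as soon as
\[
q_N^ks_{q_N}(f)<N^{-k-1}.
\]
By the lemma this fails for at most $16\|f\|^2N^{2k+2}$ values of $q_N$, and
thus with probability at most $16\|f\|^2/N$. These bounds are summable over the
powers of two. By the Borel--Cantelli lemma, almost surely $f+g\in U_N$ for all
but finitely many of these $N$, and so $f+g\in\ic_\infty(X)$.
\end{proofof}

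\section{The analytic case}
\label{sec:analytic}

Now let $X=C^\omega_\delta(S)$, and let $V$ be the set of $f\in X$ such that
$|H_nf|\ge ne^{-2\delta n}$ for all large $n$.

\begin{lemma}\label{lm:V}
$V\subset\ic^e_1(X)\cap\ic_\fin(X)$.
\end{lemma}

\begin{proof}
Let $f\in V$. By (\ref{eq:bessel}),
\[
\sum_{m\ge2}m^2|H_{mq}f|\le2\|f\|\sum_{m\ge2}m^2e^{-\delta mq}=O(e^{-2\delta q}),
\]
so Proposition~\ref{pr:upper} gives $B(F,p/q)\le1$ for all large $q$.

Finitely many fractions $p/q$ remain modulo $1$. For each of them
(\ref{eq:average}) is a nonconstant analytic function of $x$. So $S$ is covered
by finitely many closed arcs, on each of which some derivative
$\partial_x^jD$, $j\ge1$, has no zeros when $a=0$. This persists for small $a$
and $|c|\le\max|f|$, and then Rolle's theorem allows at most $j$ zeros of $D$
on that arc. Thus $B(F,p/q)<\infty$.
\end{proof}

\begin{proofof}{Theorem~\ref{th:haaran}}
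Let $h=\sum_{n\ge1}e^{-3\delta n/2}\cos nx\in X$, and let $\mu$ be the law of
$th$ with $t$ uniform in $[0,1]$. Fix $f\in X$, with cosine coefficients
$\alpha_n$. Since $|H_n(f+th)|\ge|\alpha_n+te^{-3\delta n/2}|$, the values of
$t$ for which $|H_n(f+th)|<ne^{-2\delta n}$ lie in an interval of length
$2ne^{-\delta n/2}$. These lengths are summable, so $f+th\in V$ for almost
every $t$ by the Borel--Cantelli lemma. Now apply Lemma~\ref{lm:V}.
\end{proofof}

\begin{proofof}{Theorem~\ref{th:cube}}
It suffices to find cubes that miss the sets in question. Below
$t_0,t_n,t_n'$ range over $[0,1]$. The edges of our cubes span the
trigonometric polynomials, which by Fej\'er's theorem are dense in $C^k(S)$ and
in the separable space $C^\omega_\delta(S)$.

In $C^k(S)$ take the cube of functions
\[
f=t_0+\sum_{n\ge1}100^{-n}\bigl((1+t_n)\cos nx+t_n'\sin nx\bigr).
\]
Here $1\le100^n|H_nf|\le3$. Since $m^2\le4^{m-1}$, for every $q\ge1$ we get
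\[
\sum_{m\ge2}m^2|H_{mq}f|\le3|H_qf|\sum_{m\ge2}25^{1-m}=\tfrac18|H_qf| .
\]
By Proposition~\ref{pr:upper} the whole cube lies in $\ic_1(C^k(S))$.

In $C^\omega_\delta(S)$ take the cube of functions
\[
f=\sum_{q\text{ prime}}e^{-2\delta q^2}\cos q^2x
+t_0+\sum_{n\ge1}e^{-n^3}(t_n\cos nx+t_n'\sin nx).
\]
For every large prime $q$,
\[
s_q\bigl(f-e^{-2\delta q^2}\cos q^2x\bigr)\le2\sum_{n\ge q}e^{-n^3}<e^{-2\delta q^2},
\]
so $B(F,1/q)\ge q$ by Proposition~\ref{pr:lower}. This cube misses both
$\ic^e_1$ and $\ic_\fin$.
\end{proofof}

This completes the proofs of Kozlovski's theorems. For Theorem~\ref{th:new} we
use the nested set argument behind Foran's lemma (see \cite{Za}). Sets defined
by lower bounds on coordinates have served in the same way in linear dynamics
\cite{Ba,IOT}.

\begin{proofof}{Theorem~\ref{th:new}}
Porous sets are nowhere dense, so the residual set $\ic_\infty(X)$ is not
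$\sigma$-porous. For $e^{-\delta}<\theta<1$ put
\[
G_\theta=\{f\in X:w_n|H_nf|\ge\theta^n\text{ for all }n\ge1\}.
\]
These sets are closed and nonempty, decrease as $\theta$ grows, and lie in
$V\subset\ic_\fin(X)$. Enlarging the harmonics of $g$ that are too small shows
that
\[
\dist(g,G_\theta)\le\sum_{n\ge1}\max\{0,\ \theta^n-w_n|H_ng|\}.
\]
This has two consequences.

(a) \emph{An open set that meets $G_\theta$ also meets $G_\tau$ for some
$\tau>\theta$.} Indeed, for $g\in G_\theta$ we have
$\dist(g,G_\tau)\le\sum(\tau^n-\theta^n)\to0$ as $\tau\downarrow\theta$.

(b) \emph{If $\tau>\theta$ and $f\in G_\tau$, then
$\dist(g,G_\theta)=o(\|g-f\|)$ as $g\to f$.} Indeed, for $g\notin G_\theta$ let
$n$ be the first index with $w_n|H_ng|<\theta^n$. Then
$\dist(g,G_\theta)\le\theta^n/(1-\theta)$, while
$2\|g-f\|\ge\tau^n-\theta^n$ by (\ref{eq:bessel}). The last inequality also
forces $n\to\infty$ as $g\to f$.

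Let $P_1,P_2,\dots$ be porous sets. Starting from $W_0=X$ and any $\theta_0$,
we choose $\theta_j\ge\theta_{j-1}$ and open balls $W_j$ of radius less than
$1/j$, with $\overline{W_j}\subset W_{j-1}$, such that $W_j\cap G_{\theta_j}$
is nonempty and misses $P_j$. If $W_{j-1}\cap G_{\theta_{j-1}}$ has a point
outside $\overline{P_j}$, take a small ball around it and
$\theta_j=\theta_{j-1}$. Otherwise use (a) to choose $\theta_j>\theta_{j-1}$
and a small ball around a point of $W_{j-1}\cap G_{\theta_j}$. In this case
$W_{j-1}\cap G_{\theta_{j-1}}\subset\overline{P_j}$, so by (b) the set $P_j$ is
porous at no point of $W_{j-1}\cap G_{\theta_j}$, and hence contains none of
these points.

The nested closed sets $\overline{W_j}\cap G_{\theta_j}$ have a common point.
It belongs to $\ic_\fin(X)$ and to no $P_j$.
\end{proofof}

\end{document}
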